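\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbf W}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\xc}{x_{\mathrm c}}
\newcommand{\eps}{\varepsilon}

\title{Moments of all orders for directed polymers\\ on a critical hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider directed polymers with bond disorder on the diamond lattice whose branching and segmenting numbers both equal $b$. In the critical temperature window, indexed by $r\in\R$, the partition function is known to converge to a limit $\W_r$ in law and in each fixed moment. We determine $\log\E[\W_r^m]$ up to constant factors, uniformly in $m\ge2$ and $r\in\R$. For fixed $r$ it is of order $m^{\eta_b\log b}\,b^{\theta_bm}$, where $\eta_b=\frac{b+1}{3(b-1)}$ and $\theta_b$ is the best constant in an entropy inequality for path measures. We also extend the convergence of moments to orders $m$ that grow with the generation $n$ of the lattice. The range is $m\le c\sqrt n$ for general disorder and $m\le(1-\epsilon)n/\theta_b$ for Gaussian disorder, and both ranges are optimal. Finally, we find the upper tail of $\W_r$ and prove that its moments do not determine its law.
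\end{abstract}

\section{Introduction}

The $m$th moment of a polymer partition function describes $m$ paths that attract each other whenever they meet. When the disorder is marginally relevant, this attraction and the entropy of the paths scale in the same way. A large enough group of paths can then collapse onto a very small spatial scale, and the moments grow doubly exponentially in $m$.

For the marginal diamond lattice with bond disorder, Clark~\cite{C1} found the critical high-temperature window and proved that each integer moment of the partition function converges in it. He conjectured convergence in law, and proved this in~\cite{C2}; see also~\cite{CL} for vertex disorder. These theorems treat one moment at a time. As far as we know, the best available information on high moments is the lower bound $\exp(e^{cm})$ recorded in~\cite{C2}, with an unspecified $c>0$. The present article treats all orders $m$ together and obtains matching upper and lower bounds.

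\subsection{The model, the critical window, and the main results}

\noindent\textbf{(a). The partition function}\vspace{.15cm}\\
Fix an integer $b\ge2$. The graph $D_0$ is a single bond. The graph $D_{n+1}$ has $b$ parallel branches between its two roots, each made of $b$ copies of $D_n$ in series. Let $\Gamma_n$ be the set of directed paths between the roots of $D_n$. The bonds $e$ carry i.i.d.\ variables $\omega_e$ with mean zero, variance one, and $\E[e^{\beta_0|\omega|}]<\infty$ for some $\beta_0>0$. Set
\[
W_n(\beta):=\frac1{|\Gamma_n|}\sum_{p\in\Gamma_n}\prod_{e\in p}\frac{e^{\beta\omega_e}}{\E[e^{\beta\omega}]}\,.
\]

\noindent\textbf{(b). The known limit theorem}\vspace{.15cm}\\
Put $\kappa_b^2:=\frac2{b-1}$, $\eta_b:=\frac{b+1}{3(b-1)}$ and $M_b(x):=\frac1b[(1+x)^b-1]$. For $r\in\R$, let $\beta_{n,r}>0$ be a sequence with
\begin{equation}\label{Window}
\operatorname{Var}\big(W_0(\beta_{n,r})\big)=\kappa_b^2\Big(\frac1n+\frac{\eta_b\log n}{n^2}+\frac r{n^2}\Big)+o\Big(\frac1{n^2}\Big).
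\end{equation}
The corresponding expansion of $\beta_{n,r}$ is given, in corrected form, in~\cite{C2}.

\begin{theorem}[Clark \cite{C1,C2}]\label{ThmKnown}
There is an increasing homeomorphism $R_b:\R\to(0,\infty)$ with $R_b(r+1)=M_b(R_b(r))$ and
\begin{equation}\label{RAsym}
R_b(-t)=\frac{\kappa_b^2}t+\frac{\kappa_b^2\eta_b\log t}{t^2}+O\Big(\frac{\log^2t}{t^3}\Big),\qquad t\to\infty,
\end{equation}
and $M_b^n$ applied to the right side of~\eqref{Window} converges to $R_b(r)$. When $\omega$ has all exponential moments, $W_n(\beta_{n,r})$ converges in law, and in each integer moment, to a variable $\W_r\ge0$ of mean one and variance $R_b(r)$. Its law does not depend on that of $\omega$, and for independent copies $\W_r^{(i,j)}$,
\begin{equation}\label{RDE}
\W_{r+1}\stackrel d=\frac1b\sum_{i=1}^b\prod_{j=1}^b\W_r^{(i,j)}.
\end{equation}
\end{theorem}

We use the convergence statement only for Gaussian $\omega$. We write $g_r:=\log(1+R_b(r))$.\vspace{.3cm}

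\noindent\textbf{(c). A variational constant}\vspace{.15cm}\\
For a probability measure $Q$ on $\Gamma_d$, let $H(Q)$ be its relative entropy with respect to the uniform measure. Let $I(Q):=\sum_eQ(e\in p)^2$ be the expected number of bonds shared by two independent paths of law $Q$. Define
\begin{equation}\label{Theta}
\theta_b:=\sup_{d\ge0}\ \sup_Q\ \frac{I(Q)}{(b-1)H(Q)+\log b}\,,\qquad t_m:=\theta_bm+\eta_b\log m .
\end{equation}
We will see that $1/\log b\le\theta_b<1/\mu_b$, where
\[
\mu_2:=\frac12,\qquad \mu_b:=\frac{(b-1)^2\log(b-1)}{b(b-2)}\quad(b\ge3).
\]
In particular $\theta_b\log b\to1$ as $b\to\infty$. Section~\ref{SecVar} reduces~\eqref{Theta} to a recursion with one free parameter. A numerical iteration, which plays no role in the proofs, gives $\theta_2\approx1.59$.\vspace{.3cm}

\noindent\textbf{(d). Main results}\vspace{.15cm}\\
Write $r^-:=\max(-r,0)$.

\begin{theorem}[Size of the moments]\label{ThmMain}
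There are $c,C>0$, depending only on $b$, such that for all $r\in\R$ and all real $m\ge2$,
\[
c\,\mathcal B(m,r)\le\log\E[\W_r^m]\le C\,\mathcal B(m,r),\qquad
\mathcal B(m,r):=\frac{m^2}{m+r^-}+m^{\eta_b\log b}\,b^{\,r+\theta_bm}.
\]
\end{theorem}

The last term of $\mathcal B(m,r)$ equals $b^{r+t_m}$.

\begin{remark}
For the centered moments $R_b^{(m)}(r)=\E[(\W_r-1)^m]$ of~\cite{C1}, we have $(\|\W_r\|_m-1)^m-2\le R_b^{(m)}(r)\le\E[\W_r^m]+1$. Hence, for fixed $r$ and $m\to\infty$,
\[
\log\log R_b^{(m)}(r)=(\theta_bm+\eta_b\log m)\log b+O(1).
\]
\end{remark}

\begin{theorem}[Uniform convergence of the moments]\label{ThmUnif}
Fix $r\in\R$. Define $r_n$ by $\operatorname{Var}(W_n(\beta_{n,r}))=R_b(r_n)$, so that $r_n\to r$. For integers $m\ge2$ let
\[
\Pi_n(m):=\frac{\log\E[W_n(\beta_{n,r})^m]}{\log\E[\W_r^m]}\,.
\]
\begin{enumerate}[(I).]
\item There is a $c>0$ such that $\Pi_n(m)\to1$ uniformly for $m\le c\sqrt n$. In this range, for large $n$,
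\[
\big|\log\E[W_n(\beta_{n,r})^m]-\log\E[\W_{r_n}^m]\big|\le(4/5)^n .
\]
\item If $\omega$ is Gaussian and $\epsilon\in(0,1)$, then $\Pi_n(m)\to1$ uniformly for $m\le(1-\epsilon)n/\theta_b$.
\item If $\omega$ is Gaussian, then $\Pi_n(m_n)\to0$ if and only if $t_{m_n}-n\to+\infty$.
\end{enumerate}
\end{theorem}

The order $\sqrt n$ in (I) cannot be improved: if some positive exponential moment of $\omega$ is infinite, then so is $\E[W_n(\beta_{n,r})^m]$ for $m\ge C\sqrt n$. By (III), the constant $1/\theta_b$ in (II) cannot be improved either.

It was shown in~\cite{C1} that each fixed centered moment is asymptotically Gaussian as $r\to-\infty$. The lognormal law with the mean and variance of $\W_r$ has $m$th moment $\exp\{\binom m2g_r\}$. The next result says exactly how far this approximation extends.

\begin{corollary}[The lognormal range]\label{CorLog}
Let $r\to-\infty$ and $m/|r|\to\mu\neq1/\theta_b$, with $m\ge2$ an integer and $\mu<\infty$. Then $\log\E[\W_r^m]\big/\big(\binom m2g_r\big)$ has a limit. The limit is $1$ if $\mu\le\mu_b$, lies in $(1,\infty)$ if $\mu_b<\mu<1/\theta_b$, and is infinite if $\mu>1/\theta_b$.
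\end{corollary}

\begin{theorem}[Upper tail and moment problem]\label{ThmTail}
Fix $r\in\R$.
\begin{enumerate}[(I).]
\item As $z\to\infty$,
\[
-\log\PP(\W_r>z)=\frac{\log z}{\theta_b}\Big(\frac{\log\log z}{\log b}-\eta_b\log\log\log z+O(1)\Big).
\]
\item Infinitely many probability measures on $[0,\infty)$ have the same integer moments as $\W_r$.
\end{enumerate}
\end{theorem}

\subsection{Further discussion}

The Euclidean counterpart of $\W_r$ is the critical two-dimensional stochastic heat flow~\cite{CSZ1}, whose moments are governed by bosons with point interactions. Rajeev~\cite{Raj} and Hammer and Son~\cite{HS} predicted that the binding energy of $m$ such bosons grows exponentially in $m$; Petrov~\cite{Pet} computed corrections non-rigorously. For the moments of the flow, Ganguly and Nam~\cite{GN} proved the lower bound $\exp(e^{cm})$, and Li and Wang~\cite{LW} proved the upper bound $\exp(e^{Cm\log m})$. Both papers give upper and lower tail bounds, which do not match. Frank and Seiringer~\cite{FS} recently proved that the exponential rate of the binding energy is given by the sharp Gagliardo--Nirenberg constant.

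The mean-field picture behind~\eqref{Theta} is the one in~\cite{Raj,HS}, and $\theta_b$ is the hierarchical version of that constant. Theorem~\ref{ThmMain} goes beyond the exponential rate: it amounts to knowing the binding energy up to a bounded factor. At this precision, an error of order $\log m$ in a single Laplace estimate would change the power of $m$. The main work is therefore to prove that the optimizers in~\eqref{Theta} are nondegenerate, and to make the Laplace estimates uniform over infinitely many scales. Nondegeneracy comes from a third-derivative argument in the spirit of the GHS inequality~\cite{GHS}.

We do not determine whether the bounded ratio $\log\E[\W_r^m]/\mathcal B(m,r)$ converges or oscillates as $m\to\infty$, and we make no claim about the Euclidean model.

\subsection{Organization}

Section~\ref{SecRec} sets up a recursion for the logarithmic moments. Section~\ref{SecVar} analyzes the variational problem, and Section~\ref{SecSuper} turns it into a supersolution of the recursion. The results on moments are proved in Section~\ref{SecProofs}, and Theorem~\ref{ThmTail} in Section~\ref{SecTail}. We drop the subscript from $\kappa_b,\eta_b,\theta_b$ and set $\lambda:=\frac{\log b}{b-1}$. The constants $c,C>0$ may change from line to line.

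\section{A recursion for the logarithmic moments}\label{SecRec}

Let $(N_1,\dots,N_b)$ be multinomial with $k$ trials and equal probabilities. For a function $u$ on $\{0,\dots,k\}$ put
\[
\T u(k):=\log\E\Big[\exp\Big\{b\sum_{i=1}^bu(N_i)\Big\}\Big].
\]
If $u(k)=\log\E[W^k]$, then $\T u$ gives the logarithmic moments of $\frac1b\sum_i\prod_jW^{(i,j)}$. The map $\T$ is monotone and convex, and
\begin{equation}\label{Linear}
\T\big(u+\alpha\,\mathrm{id}\big)=\T u+b\alpha\,\mathrm{id}\qquad(\alpha\in\R).
\end{equation}
Let $q_g(k):=g\binom k2$ and $G(g):=\T q_g(2)=\log\big(1+\frac{e^{bg}-1}b\big)$. Then $g_{r+1}=G(g_r)$. From~\eqref{RAsym} and $bg-\log b\le G(g)\le bg$ we get
\begin{equation}\label{gAsym}
\frac{\kappa^2}{g_{-t}}=t-\eta\log t+O(1)\quad(t\to\infty),\qquad g_r\asymp\frac1{1+r^-}+b^r\quad(r\in\R).
\end{equation}
Define $u_{n,r}:=\T^nq_{g_{r-n}}$ and $u_{\infty,r}(k):=\log\E[\W_r^k]$. The function $u_{n,r}$ gives the logarithmic moments of $W_n(\beta)$ for Gaussian disorder with $\beta^2=g_{r-n}$. This choice satisfies~\eqref{Window}, so $u_{n,r}\to u_{\infty,r}$ pointwise.

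Part (i) of the next lemma is a hierarchical analogue of a moment inequality in~\cite{CSZ2}.

\begin{lemma}\label{LemLower}
\begin{enumerate}[(i).]
\item $\T q_g\ge q_{G(g)}$. Consequently $u_{n,r}$ is nondecreasing in $n$, and $u_{n,r}\ge q_{g_r}$.
\item If $d\le n\le\infty$ and $Q$ is a probability measure on $\Gamma_d$, then $u_{n,r}(k)\ge g_{r-d}\binom k2I(Q)-kH(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): With $\tau_1,\dots,\tau_k$ independent and uniform on $\{1,\dots,b\}$,
\[
e^{\T q_g(k)}=\E\prod_{i<j}\big(1+(e^{bg}-1)1_{\tau_i=\tau_j}\big).
\]
Expand the product. Any $\ell$ of the constraints $\tau_i=\tau_j$ hold together with probability at least $b^{-\ell}$. Resumming gives the claim.

Part (ii): By (i) we may take $n=d$. Then $e^{u_{d,r}(k)}$ is the expectation of $\exp\{g_{r-d}\sum_{i<j}|p_i\cap p_j|\}$ over $k$ independent uniform paths. Change the measure to $Q^{\otimes k}$ and apply Jensen's inequality.
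\end{proof}

\begin{lemma}\label{LemPert}
There are $\delta\in(0,1)$ and $K>0$, with $K\delta^2\le\frac12$, such that the following hold whenever $gk\le\delta$.
\begin{enumerate}[(i).]
\item $\T q_g(k)\le q_{G(g)}(k)+\frac K4g^3\binom k3$.
\item Suppose that $u,u'$ are within $\delta$ of $q_g$ on $\{0,\dots,k\}$, and that $|u(l)-u'(l)|\le\alpha\binom l3$ for $l\le k$. Then $|\T u(k)-\T u'(k)|\le\frac34\alpha\binom k3$.
\item If $g=g_r$, then $0\le u_{n,r}(k)-q_g(k)\le Kg^3\binom k3$ for all $n\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y:=k^{-1}\sum_i(N_i-k/b)^2$. By Hoeffding's inequality, $\sup_k\E[e^{c_0Y}]<\infty$ for some $c_0>0$. We take $\delta$ much smaller than $c_0$. Note that
\[
b\sum_iq_g(N_i)=q_g(k)+\tfrac12bgk\,(Y-\E Y).
\]

Part (i): There is equality for $k\le2$. The indicators $1_{\tau_i=\tau_j}$ are pairwise independent, so the variable above has variance $(b-1)g^2\binom k2$. Hence $\T q_g(k)=(g+\frac{b-1}2g^2)\binom k2+O(g^3k^3)$. Compare this with $G(g)=g+\frac{b-1}2g^2+O(g^3)$. This fixes $K$, after which we decrease $\delta$ as needed.

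Part (ii): Along the segment from $u$ to $u'$, the derivative of $\T$ is the expectation of $b\sum_i(u'-u)(N_i)$ under a tilted law. The tilt is proportional to $\exp\{\frac12bgkY+O(\delta)\}$, so this law is within $C\delta$ of the multinomial law in total variation. The sum $\sum_i\binom{N_i}3$ lies in $[0,\binom k3]$ and has multinomial mean $b^{-2}\binom k3$. The derivative is therefore at most $(b^{-1}+C\delta)\alpha\binom k3$ in absolute value.

Part (iii): The lower bound is Lemma~\ref{LemLower}. The upper bound follows by induction on $n$, from (i) and from (ii) with $u'=q_g$.
\end{proof}

\section{Analysis of the variational problem}\label{SecVar}

\subsection{Optimal splits}

For $x\ge0$ define
\[
F_d(x):=\max_{Q\text{ on }\Gamma_d}\Big\{\frac x{2b}I(Q)-H(Q)\Big\},\qquad\Phi_d(x):=xF_d(x),\qquad\Psi_d(x):=b\Phi_d(x)-x\log x+x.
\]
By Cauchy--Schwarz, $I(Q)\ge1$, with equality for the uniform measure. So $F_d$ is convex with slope at least $\frac1{2b}$, and $F_d(0)=0$. Also $\Phi_0(x)=\frac{x^2}{2b}$, and $\Psi_0'$ is the function
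\[
f(x):=x-\log x .
\]
Given $Q$ on $\Gamma_{d+1}$, let $p_i$ be the probability of branch $i$, and let $Q_{ij}$ be the conditional law of the path in the $j$th segment of that branch. Then
\[
I(Q)=\sum_{i,j}p_i^2I(Q_{ij}),\qquad H(Q)\ge\sum_ip_i\log(bp_i)+\sum_{i,j}p_iH(Q_{ij}),
\]
with equality when the segments are conditionally independent. Putting $y_i=p_ix$ gives
\begin{equation}\label{Bellman}
\Phi_{d+1}(x)=\max_{\mathbf y}\sum_{i=1}^b\Psi_d(y_i)+x\log\frac xb-x .
\end{equation}
The maximum is over \emph{splits} of $x$, meaning vectors $\mathbf y\in[0,\infty)^b$ with sum $x$. We always label a largest part $y_1$. The even split shows that $\Phi_1\ge\Phi_0$, so $\Phi_d$ is nondecreasing in $d$. Let $F:=\lim_dF_d\in[0,\infty]$.

The first step is the Curie--Weiss--Potts problem:
\[
F_1(x)-F_0(x)=\max_p\Big\{\frac x2\Big(\sum_ip_i^2-\frac1b\Big)-\sum_ip_i\log(bp_i)\Big\}.
\]
This vanishes if and only if $x\le\xc$, where $\xc=2$ for $b=2$ and $\xc=\frac{2(b-1)}{b-2}\log(b-1)$ for $b\ge3$; see~\cite[Theorem 2.1]{EW}. By induction, $\Phi_d=\Phi_0$ on $[0,\xc]$ for every $d$. Note that $\xc=b\kappa^2\mu_b$.

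Let $\xi_d$ be the solution of $F_d(\xi_d)=\lambda$. By~\eqref{Theta},
\begin{equation}\label{xstar}
\xi_d\searrow x_*:=\inf_{d,Q}\frac{2b(H(Q)+\lambda)}{I(Q)}=\frac{b\kappa^2}\theta\,,\qquad\text{and}\qquad F\le\lambda\ \text{ on }[0,x_*].
\end{equation}
We have $\xi_0=2b\lambda$. It is elementary that $1<\xi_0/2<\xc$, and that $\xc<b$ when $b\ge3$. In particular, in a split of $x\le\xi_0$, all parts other than $y_1$ lie in the region where $\Psi_d=\Psi_0$.

\begin{lemma}\label{LemSplit}
Let $0<x\le\xi_0$, and let $\mathbf y$ be an optimal split in~\eqref{Bellman}.
\begin{enumerate}[(i).]
\item If $y_1\le1$, then the split is even, $\Phi_{d+1}(x)=\Phi_0(x)$, and $x\le\xc$. If $y_1>1$, then $y_2=\dots=y_b\in(0,1)$, and every $Q$ attaining $F_d(y_1)$ satisfies
\[
f(y_2)=y_1I(Q)-bH(Q)-\log y_1 .
\]
\item If $b=2$ and $d=1$, then $y_1\ne2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): All parts are positive, because $\Phi_d$ is locally Lipschitz and $-y\log y$ has infinite slope at $0$. If $y_1\le1$, the split is even by the strict concavity of $\Psi_0$ on $[0,1]$. The other two assertions in this case follow.

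If $y_1>1$, replace $\Phi_d(y)$ in the first summand by its minorant $\frac{y^2}{2b}I(Q)-yH(Q)$. This gives a smooth function that is still maximal at $\mathbf y$. Move mass between $y_1$ and $y_i$. The first-order condition is the displayed identity for $f(y_i)$. The second-order condition is $I(Q)-1/y_1+1-1/y_i\le0$, which forces $y_i<1$. Finally, $f$ is injective on $(0,1)$.

Part (ii): Suppose that $y_1=2$. The uniform measure attains $F_1(2)$, so $f(y_2)=f(2)<f(1/3)$, and hence $y_2>1/3$. For small $\tau>0$, use the branch probabilities $\frac12(1\pm\sqrt{3\tau/2})$ in $F_1(2+\tau)$. This gives $\Psi_1(2+\tau)\ge\Psi_0(2+\tau)+\frac34\tau^2+O(\tau^3)$. Moving mass $\tau$ from $y_2$ to $y_1$ therefore gains at least $\frac12(3-1/y_2)\tau^2+O(\tau^3)>0$, a contradiction.
\end{proof}

\subsection{Iterating the optimality conditions}

For $\sigma>1$ put $X_0=\sigma$ and $A_0=f(\sigma)$. As long as $A_j>1$, define $z_j\in(0,1)$ by $f(z_j)=A_j$, and set
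\begin{equation}\label{Chain}
X_{j+1}=X_j+(b-1)z_j,\qquad A_{j+1}=bA_j+(b-1)\log X_{j+1}-b\log b .
\end{equation}
We call this the \emph{chain} with parameter $\sigma$. It defines measures $Q_j$ on $\Gamma_j$. Under $Q_{j+1}$ the branch probabilities are $(X_j,z_j,\dots,z_j)/X_{j+1}$. The segments are then independent, with law $Q_j$ in the first branch and the uniform law in the others. Write
\[
I_j=I(Q_j),\qquad H_j=H(Q_j),\qquad\varphi_j=\frac{X_j^2}{2b}I_j-X_jH_j\le\Phi_j(X_j).
\]
A dot denotes differentiation with respect to $a:=f(\sigma)$, and we use $a$ and $\sigma$ interchangeably as the parameter. We have
\begin{gather}
b^{-j}X_j^2I_j=\sigma^2+(b-1)\sum_{i<j}b^{-i}z_i^2,\label{Id1}\\
X_jI_j-bH_j=A_j+\log X_j,\qquad b\dot\varphi_j=(A_j+\log X_j)\dot X_j.\label{Id2}
\end{gather}
Identity~\eqref{Id1} follows from $X_{j+1}^2I_{j+1}=bX_j^2I_j+b(b-1)z_j^2$. Both identities in~\eqref{Id2} follow by induction from
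\[
\varphi_{j+1}=\big(b\varphi_j-X_j\log X_j+X_j\big)+(b-1)\Psi_0(z_j)+X_{j+1}\log\frac{X_{j+1}}b-X_{j+1}.
\]
For the first, differentiate in the total mass with the measures held fixed. For the second, differentiate in $a$. In both cases $f(z_j)=A_j$ reduces the derivative per unit mass to $A_j+\log(X_{j+1}/b)=b^{-1}(A_{j+1}+\log X_{j+1})$.

Let $\OO_j$ be the set of $\sigma>1$ for which $X_j$ is defined, $X_j\le\xi_j$, and $\varphi_j=\Phi_j(X_j)$. Put $\OO_\infty:=\bigcap_j\OO_j$.

\begin{lemma}\label{LemChain}
\begin{enumerate}[(i).]
\item $\OO_{j+1}\subset\OO_j$. If $\sigma\in\OO_j$ and $X_j(\sigma)$ is the part $y_1$ of an optimal split for $\Phi_{j+1}(x)$ with $x\le\xi_{j+1}$, then $y_2=\dots=y_b=z_j$ and $\sigma\in\OO_{j+1}$.
\item If $j\ge1$, $x\le\xi_j$ and $\Phi_j(x)>\Phi_{j-1}(x)$, then $x\in X_j(\OO_j)$.
\item For $j\ge1$ the set $\OO_j$ is nonempty. It is compact, except that when $b=2$ the set $\OO_1$ may accumulate at $\sigma=1$, where $X_1\to2$. Hence $\OO_\infty\neq\emptyset$.
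\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): If $Q_j$ were not optimal at $X_j$, then $Q_{j+1}$ could be improved. The second statement is Lemma~\ref{LemSplit}(i) combined with~\eqref{Id2}.

Part (ii): An optimal split has $y_1>1$ by Lemma~\ref{LemSplit}. For $j=1$ this says that $y_1\in\OO_0$. For $j\ge2$ we must have $\Phi_{j-1}(y_1)>\Phi_{j-2}(y_1)$, since otherwise the same split would give $\Phi_{j-1}(x)\ge\Phi_j(x)$. Conclude by induction and (i).

Part (iii): The split $(x,0,\dots,0)$ is never optimal, so $F_j(\xi_{j-1})>b\lambda-\log b=\lambda$. Thus $\xi_j<\xi_{j-1}$, and (ii) applies at $x=\xi_j$.

Now let points of $\OO_j$ converge to $\sigma\ge1$. The associated splits converge to optimal splits. If $\sigma>1$, Lemma~\ref{LemSplit}(i) shows that the limiting $z_i$ are less than $1$, so $\sigma\in\OO_j$. If $\sigma=1$, the even split of $x=b$ is optimal. Then $b\le\xc$, so $b=2$ and $X_1=2$. For $j\ge2$ this contradicts Lemma~\ref{LemSplit}(ii).
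\end{proof}

\subsection{Nondegeneracy}

\begin{proposition}\label{PropND}
\begin{enumerate}[(i).]
\item $\dot X_j>0$ on $\OO_j$.
\item Near each $\sigma\in\OO_\infty$ the chain is defined for all $j$. There $X_j$, $b^{-j}A_j$, $b^{-j}I_j$ and $b^{-j}H_j$ converge uniformly, with all derivatives, to functions $X_\infty,A_\infty,I_\infty,H_\infty$. At $\sigma$,
\[
X_\infty=x_*,\qquad A_\infty>0,\qquad\dot X_\infty>0 .
\]
In particular $\OO_\infty$ is finite.
\item $\xc<x_*$, and $F_d(x)\ge c\,b^d(x-x_*)$ for all $d\ge0$ and $x\ge x_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{A Wronskian inequality.} As a function of $A_j$, the root $z_j$ has first derivative $-z_j/(1-z_j)$ and second derivative $z_j/(1-z_j)^3$. Thus
\begin{equation}\label{Tangent}
\dot X_{j+1}=\dot X_j-\frac{(b-1)z_j}{1-z_j}\dot A_j,\qquad\dot A_{j+1}=b\dot A_j+(b-1)\frac{\dot X_{j+1}}{X_{j+1}}\,.
\end{equation}
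Let $\Delta_j:=\ddot X_{j+1}\dot A_j-\dot X_{j+1}\ddot A_j$. Differentiating~\eqref{Tangent} gives $\Delta_0=\ddot X_1$ and
\[
\Delta_j=b\Delta_{j-1}+(b-1)\frac{\dot X_j^3}{X_j^2}+\frac{(b-1)z_j}{(1-z_j)^3}\dot A_j^3 .
\]
Suppose that $\dot X_i>0$ for all $i\le j$. Then $\dot A_i\ge b^i$ for $i\le j$, and so
\begin{equation}\label{Wronskian}
b^{-j}\Delta_j\ \ge\ \ddot X_1+\sum_{i=1}^j\frac{(b-1)z_i}{1-z_i}\dot A_i\ =\ \gamma-\dot X_{j+1},\qquad\gamma:=\ddot X_1+\dot X_1 .
\end{equation}
Appendix~\ref{App} shows that $\gamma>0$ for every $\sigma>1$. Consequently, $\dot X_{j+1}=0$ implies $\ddot X_{j+1}>0$.\vspace{.15cm}

Part (i): We have $\dot X_0=\sigma/(\sigma-1)>0$. Take a parameter $a_0$ in $\OO_{j+1}$, assume the claim up to $j$, and put $x=X_{j+1}(a_0)$. For $a$ near $a_0$, split $x$ into $X_j(a)$ and $b-1$ parts equal to $z(a):=(x-X_j(a))/(b-1)$. Use $Q_j(a)$ in the first branch and the uniform measure in the others. The resulting value is at most $\Phi_{j+1}(x)$, with equality at $a_0$.

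By~\eqref{Id2}, the derivative of this value is $\dot X_j\,\big(f(z_j(a))-f(z(a))\big)$, which has the sign of $x-X_{j+1}(a)$. If $\dot X_{j+1}(a_0)\le0$, then~\eqref{Wronskian} shows that $X_{j+1}(a)>x$ immediately to the left of $a_0$. The value would then be larger there than at $a_0$, which is impossible.\vspace{.15cm}

Part (ii): At $\sigma$ we have $\sum_jz_j<\infty$, so $A_j\to\infty$. Since $A_{j+1}\ge bA_j-b\log b$, it follows that $A_j\ge cb^j$. For large $\operatorname{Re}A_j$, the root $z_j$ is an analytic function of $e^{-A_j}$ with $|z_j|\le2e^{-\operatorname{Re}A_j}$. Start from a large index and take a small complex disc of parameters. Induction in~\eqref{Chain} shows that on this disc $\operatorname{Re}A_j\ge cb^j$ and $X_j$ stays close to $X_\infty(\sigma)$. Together with~\eqref{Id1} and~\eqref{Id2}, this gives uniform convergence on the disc, and hence convergence of all derivatives. Moreover $A_\infty>0$ and $I_\infty>0$ at $\sigma$.

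By~\eqref{xstar}, the function $E:=2bH_\infty-x_*I_\infty$ is nonnegative at real parameters near $\sigma$. At $\sigma$ itself, $\varphi_j\ge0$ gives $2bH_\infty\le X_\infty I_\infty$, while $X_j\le\xi_j$ gives $X_\infty\le x_*$. Thus $X_\infty=x_*$ and $E=0$ at $\sigma$.

The two identities in~\eqref{Id2} imply $2b\dot H_j=X_j\dot I_j$ and $\frac12X_j\dot I_j=\dot A_j+\dot X_j/X_j-\dot X_jI_j$. In the limit,
\[
\dot E=(X_\infty-x_*)\dot I_\infty,\qquad\tfrac12X_\infty\dot I_\infty=\dot A_\infty-\dot X_\infty I_\infty .
\]
By (i), $\dot X_\infty\ge0$ and $\dot A_\infty\ge1$ at $\sigma$. Suppose that $\dot X_\infty=0$ there. Then $\dot I_\infty>0$, and the limit of~\eqref{Wronskian} gives $\ddot X_\infty\dot A_\infty\ge\gamma>0$. So $\dot E>0$ on a punctured neighborhood of $\sigma$, and $E<0$ to the left of $\sigma$. This is a contradiction, so $\dot X_\infty>0$. The points of the compact set $\OO_\infty$ are therefore isolated.\vspace{.15cm}

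Part (iii): Fix $\sigma\in\OO_\infty$. By~\eqref{Id1}, $I_d\ge cb^d$. Since $\varphi_d\ge0$ and $X_d<x_*$, we get $F_d(x)\ge\frac{x-X_d}{2b}I_d\ge cb^d(x-x_*)$. Also, $I_d/(2b)$ is a subgradient of $F_d$ at $X_d$, whereas $F_d$ has slope $1/(2b)$ on $(0,\xc)$. Hence $\xc\le X_d<x_*$ for large $d$.
\end{proof}

The bounds $\xc<x_*\le\xi_0$ are the bounds on $\theta_b$ stated in the introduction.

\section{A supersolution for the moment recursion}\label{SecSuper}

For a split $\mathbf y$ of $x\le x_*$, put
\[
\psi_j(\mathbf y):=\Psi_j(y_1)+\sum_{i\ge2}\Psi_0(y_i)+x\log\frac xb-x\ \le\ \Phi_{j+1}(x).
\]
When $b=2$, the maximum defining $\Phi_1(2)$ is degenerate, and we compensate for this with a small bump. By Lemma~\ref{LemSplit}(ii) and compactness, there are an open interval $U\subset(\xi_0/2,\infty)$ containing $2$ and an $\eps_0\in(0,1)$ such that
\begin{equation}\label{Margin}
\psi_1(\mathbf y)\le\Phi_2(x)-3\eps_0\qquad\text{whenever }y_1\in U.
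\end{equation}
When $b\ge3$, take $U=\emptyset$ and $\eps_0=\frac12$. Fix $\eps\in(0,\eps_0]$; the constants in this section may depend on it. Let $\widetilde\Phi_1:=\Phi_1+\eps1_U$, and let $\widetilde\Phi_j:=\Phi_j$ for $j\neq1$. Let $\widetilde\psi_j$ be $\psi_j$ with $\widetilde\Phi_j$ in place of $\Phi_j$. For $h>0$ and integers $0\le k\le x_*/h$, define
\[
V_h(k):=\max_{j\ge0}\big\{h^{-1}\widetilde\Phi_j(hk)-j\big\}.
\]
By~\eqref{xstar},
\begin{equation}\label{VBounds}
\frac{hk^2}{2b}\le V_h(k)\le k\big(F(hk)+\eps\big),\qquad V_h(k)\le Chk^2,
\end{equation}
and the first inequality is an equality for $hk\le\xi_0/2$.

Call a split of $x\in[\delta,x_*]$ \emph{$j$-admissible} if $j=0$, or if $y_1\in X_j(\OO_j)$, or if $j=1$ and $y_1\in U$.

\begin{lemma}\label{LemGrowth}
There are $c>0$ and $L\in\mathbb N$ with the following property. For each $j\ge0$ and $x\in[\delta,x_*]$, there is a set $Z$ of at most $L$ vectors $(\zeta_2,\dots,\zeta_b)\in[0,\infty)^{b-1}$ such that every $j$-admissible split of $x$ satisfies
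\begin{equation}\label{Growth}
\widetilde\psi_j(\mathbf y)\le\widetilde\Phi_{j+1}(x)-c\min_{\zeta\in Z}\sum_{i\ge2}\big(\sqrt{y_i}-\sqrt{\zeta_i}\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{PropND}(i), $X_j$ is a local coordinate near each point of $\OO_j$. In this coordinate, define $\Psi^{(j)}(X_j):=b\varphi_j-X_j\log X_j+X_j$. Then $\Psi^{(j)}\le\Psi_j$, with equality at parameters in $\OO_j$. By~\eqref{Id2}, $\Psi^{(j)}$ has first derivative $A_j$ and second derivative $\dot A_j/\dot X_j$. For $j=0$ we simply use $\Psi^{(0)}=\Psi_0$.\vspace{.15cm}

\noindent\textbf{A fixed value of $j$.} Put $0$ in $Z$. Then~\eqref{Growth} holds, for small $c$, on any set of splits where the deficit $\widetilde\Phi_{j+1}(x)-\widetilde\psi_j(\mathbf y)$ is bounded away from zero. This disposes of the case $j=0$, $x\in U$. By~\eqref{Margin} it also disposes of the case $j=1$, $y_1\in U$.

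Parametrize the remaining splits by $(\sigma,y_2,\dots,y_b)$ with $\sigma\in\OO_j$, or by $\mathbf y$ itself if $j=0$. By Lemma~\ref{LemChain}(iii) they form a compact set, on which $\Phi_{j+1}(x)-\psi_j(\mathbf y)$ is continuous and nonnegative. At a zero of this function the split is optimal, and there are two possibilities.
\begin{itemize}
\item $j=0$ and the split is even with $x\le\xc$. Since $\xc<b$ for $b\ge3$, and $x\notin U$ for $b=2$, we have $x/b<1$. So $\Psi_0''(x/b)<0$.
\item $\sigma\in\OO_{j+1}$ and $y_2=\dots=y_b=z_j$. With $\Psi^{(j)}$ in place of $\Psi_j$, the Hessian of $\psi_j$ in $(y_2,\dots,y_b)$ at fixed $x$ is
\[
\frac{\dot A_j}{\dot X_j}\mathbf 1\mathbf 1^{\mathsf T}-\frac{1-z_j}{z_j}\,\mathrm{Id}.
\]
By~\eqref{Tangent}, this is negative definite because $\dot X_{j+1}>0$.
\end{itemize}
In both cases there is a small closed ball around $\mathbf y$, contained in $(0,\infty)^b$, on which the smooth version of $\psi_j$ is uniformly strongly concave along each slice $\sum_iy_i=x$. It is also at most $\Phi_{j+1}(x)$ there. Put its maximizer on the slice into $Z$. Strong concavity then gives~\eqref{Growth} on the ball. Finitely many such neighborhoods cover the zero set, and off them the deficit is bounded below.\vspace{.15cm}

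\noindent\textbf{Large values of $j$.} It remains to obtain constants that are uniform for large $j$. By Proposition~\ref{PropND}(ii), we can surround the finitely many points of $\OO_\infty$ by intervals $\mathcal N$ on which, for all large $j$,
\[
\dot X_j\ge c,\qquad|\dot A_j|\le Cb^j,\qquad A_j\ge cb^j,
\]
and such that $X_j(\mathcal N)$ contains a fixed neighborhood of $x_*$. The compact sets $\OO_j$ decrease to $\OO_\infty$. So for large $j$ they are covered by these intervals, and $X_j\to x_*$ uniformly on $\OO_j$. In a $j$-admissible split we therefore have $x\to x_*$ and $y_2,\dots,y_b\to0$, uniformly as $j\to\infty$.

Suppose that $y_1=X_j(\sigma)$ with $\sigma\in\OO_j\cap\mathcal N$. Let $\sigma'\in\mathcal N$ solve $X_{j+1}(\sigma')=x$, and put $\zeta:=z_j(\sigma')$. Then $\zeta\le e^{1-cb^j}$, and $\zeta$ depends only on $j$, $x$ and $\mathcal N$. Expand $\psi_j$ around the split $(X_j(\sigma'),\zeta,\dots,\zeta)$, using $\Psi^{(j)}$. The linear terms cancel because $f(\zeta)=A_j(\sigma')$. We obtain
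\[
\psi_j(\mathbf y)\le\varphi_{j+1}(\sigma')+\sum_{i\ge2}\big[Cb^j(y_i-\zeta)^2-\ell(y_i)\big],\qquad\ell(y):=y\log\frac y\zeta-y+\zeta .
\]
If $y\le\sqrt\zeta$, then $(y-\zeta)^2\le2\sqrt\zeta\,\ell(y)$. If $y>\sqrt\zeta$, then $\ell(y)\ge cb^jy$ and $(y-\zeta)^2\le y^2$. In either case $Cb^j(y_i-\zeta)^2\le\frac12\ell(y_i)$ once $j$ is large. Since $\ell(y)\ge(\sqrt y-\sqrt\zeta)^2$ and $\varphi_{j+1}(\sigma')\le\Phi_{j+1}(x)$, we get~\eqref{Growth} with $c=\frac12$ and one vector for each interval $\mathcal N$.
\end{proof}

\begin{proposition}\label{PropLaplace}
There is a $B>0$ such that $\T V_h(k)\le V_h(k)+B\min(1,hk)$ for all $h>0$ and $k\le x_*/h$.
\end{proposition}

\begin{proof}
If $hk\le\delta$, then $\T V_h(k)=V_h(k)+\log\E[e^{hkY/2}]\le V_h(k)+Chk$, with $Y$ as in Lemma~\ref{LemPert}.

Now let $hk>\delta$. At the cost of a factor $b$, we sum only over outcomes $\mathbf n$ in which $n_1$ is largest. For these, Stirling's formula gives
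\[
\PP(N=\mathbf n)\le C\prod_{i\ge2}(1+n_i)^{-1/2}\exp\Big\{-\sum_in_i\log\frac{bn_i}k\Big\}.
\]
Let $j$ be the smallest index attaining $V_h(n_1)$. Then $h\mathbf n$ is $j$-admissible, by Lemma~\ref{LemChain}(ii). The contribution of $\mathbf n$ to $e^{\T V_h(k)}$ is at most
\[
C\prod_{i\ge2}(1+n_i)^{-1/2}\exp\big\{h^{-1}\widetilde\psi_j(h\mathbf n)-bj\big\}.
\]
Apply Lemma~\ref{LemGrowth} together with the bound
\[
\sup_{w\ge0}\sum_{n\ge0}(1+n)^{-1/2}e^{-c(\sqrt n-w)^2}<\infty .
\]
The outcomes with a given $j$ then contribute at most
\[
C\exp\{h^{-1}\widetilde\Phi_{j+1}(hk)-bj\}\le C\exp\{V_h(k)+1-(b-1)j\}.
\]
Summing over $j$ completes the proof.
\end{proof}

The bounded error $B$ can be absorbed by lowering the supersolution on large groups of paths. Put
\[
\widehat V_h(k):=V_h(k)-B\,1_{\{hk\ge\delta/b\}}.
\]

\begin{lemma}\label{LemCompare}
There is a $C_1$ such that the following hold on $\{k\le x_*/h\}$.
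\begin{enumerate}[(i).]
\item If $0<bg\le h-C_1h^2$, then $q_g(k)+2Kg^3\binom k31_{\{hk\le\delta\}}\le\widehat V_h(k)$.
\item Let $v_{j+1}\le\T v_j$ for $j<J$. Suppose that $v_0\le\widehat V_h$, and that $v_j(k)\le\widehat V_h(k)$ whenever $j\le J$ and $hk\le\delta$. Then $v_J\le\widehat V_h$.
\item $\T^jV_h(k)\le V_h(k)+Bb^jhk$ for all $j\ge0$.
\end{enumerate}
In particular,
\begin{equation}\label{Upper}
u_{n,r}\le V_h\qquad\text{for all }n\le\infty,\text{ whenever }bg_r\le h-C_1h^2 .
\end{equation}
\end{lemma}

\begin{proof}
The left side in (i) is at most $\frac{hk^2}{2b}-(\frac{C_1}{2b}-K)(hk)^2$. This proves (i) for large $C_1$. For (ii), note that if $hk>\delta$, then some $N_i$ satisfies $hN_i\ge\delta/b$. Hence $\T\widehat V_h(k)\le\T V_h(k)-bB\le\widehat V_h(k)$, and (ii) follows by induction. Part (iii) follows from Proposition~\ref{PropLaplace} and~\eqref{Linear}. For~\eqref{Upper} with finite $n$, apply (ii) to $v_j=u_{j,r-n+j}$, using (i) and Lemma~\ref{LemPert}(iii). Then let $n\to\infty$.
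\end{proof}

\section{Proofs of the results on moments}\label{SecProofs}

We take $\eps=\eps_0$ unless stated otherwise. By~\eqref{gAsym} and $x_*=b\kappa^2/\theta$, there are constants $C_2$ and $m_0$ such that, for $m\ge m_0$ and $h=x_*/m$,
\begin{equation}\label{Levels}
bg_\rho\le h-C_1h^2\ \ \text{ if }\rho\le-t_m-C_2,\qquad b(m-1)g_\rho\ge x_*+\frac1m\ \ \text{ if }\rho\ge-t_m+C_2 .
\end{equation}
Lemma~\ref{LemLower}(ii) can be restated as
\begin{equation}\label{Lower}
u_{n,r}(k)\ge kF_d\big(b(k-1)g_{r-d}\big),\qquad d\le n\le\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{ThmMain}}

The moment $\E[\W_r^m]$ is nondecreasing in $m\ge1$, and $\mathcal B(m+1,r)\asymp\mathcal B(m,r)$. So we may take $m$ to be an integer.\vspace{.15cm}

\noindent\textbf{Upper bound.} By monotonicity we may assume that $m\ge m_0$. If $r\le-t_m-C_2$, let $h\le x_*/m$ be the smaller solution of $h-C_1h^2=bg_r$. Then~\eqref{Upper} and~\eqref{VBounds} give
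\[
u_{\infty,r}(m)\le Chm^2\le Cm^2/|r|\le C\mathcal B(m,r).
\]
Otherwise take $h=x_*/m$ and $j=\lceil r+t_m+C_2\rceil$. Then $u_{\infty,r-j}\le V_h$, so Lemma~\ref{LemCompare}(iii) gives
\[
u_{\infty,r}(m)\le V_h(m)+Bx_*b^j\le C(m+b^{r+t_m}).
\]
This is at most $C\mathcal B(m,r)$, because here $r^-\le Cm$.\vspace{.15cm}

\noindent\textbf{Lower bound.} We prove the slightly stronger statement
\begin{equation}\label{LowerN}
u_{n,r}(m)\ge c\,\mathcal B(m,r)\qquad\text{whenever }r+t_m\le n\le\infty .
\end{equation}
By Lemma~\ref{LemLower}(i) and~\eqref{gAsym}, $u_{n,r}(m)\ge cm^2\big((1+r^-)^{-1}+b^r\big)$. This accounts for the first term of $\mathcal B$. It also accounts for the second term if $m<m_0$. If $r+t_m<C_2$, the second term is at most a constant times the first.

In the remaining case take $d=\lfloor r+t_m-C_2\rfloor$. By~\eqref{Lower}, \eqref{Levels} and Proposition~\ref{PropND}(iii),
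\[
u_{n,r}(m)\ge mF_d(x_*+1/m)\ge cb^d\ge c\,b^{r+t_m}.\qquad\qed
\]

\subsection{Proof of Corollary~\ref{CorLog}}

Fix $x'<x_*$ and $d$. As $\rho\to-\infty$, uniformly over $d\le n\le\infty$ and over $k\ge1$ with $x:=bg_\rho k\le x'$,
\begin{equation}\label{MeanField}
F_d(x)-o(1)\le\frac{u_{n,\rho}(k)}k\le F(x)+o(1).
\end{equation}
The lower bound is~\eqref{Lower}, and it holds for every finite $x'$. For the upper bound, use~\eqref{Upper} and~\eqref{VBounds} with $h-C_1h^2=bg_\rho$. Here $\eps$ is arbitrarily small, and the convex function $F$ is continuous on $[0,x_*)$.

For $\mu>0$ it follows that the limit in the corollary is $2bF(x)/x$ with $x=b\kappa^2\mu$. This equals $1$ for $x\le\xc$. It is finite and larger than $1$ for $\xc<x<x_*$. It is infinite for $x>x_*$, by Proposition~\ref{PropND}(iii). The case $\mu=0$ is Lemma~\ref{LemPert}(iii).\qed

\subsection{Proof of Theorem~\ref{ThmUnif}}

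We first remove the difference between $r_n$ and $r$. The function $g\mapsto\T^nq_g(m)$ is convex, nonnegative and increasing. For $\rho\le\rho'\le\rho+1$, expansion~\eqref{RAsym} gives $(g_{\rho'-n}-g_{\rho-n})/(g_{\rho+1-n}-g_{\rho-n})\to\rho'-\rho$. Letting $n\to\infty$ and applying Theorem~\ref{ThmMain}, we obtain
\[
0\le u_{\infty,\rho'}(m)-u_{\infty,\rho}(m)\le(\rho'-\rho)\,u_{\infty,\rho+1}(m)\le C(\rho'-\rho)\,u_{\infty,\rho}(m).
\]
Hence $u_{\infty,r_n}(m)/u_{\infty,r}(m)\to1$ uniformly in $m\ge2$.

Put $\rho_j:=r_n-n+j$. Let $u_j$ denote the logarithmic moments of $W_j(\beta_{n,r})$, and let $u_j':=u_{\infty,\rho_j}$. Both sequences evolve under $\T$, and $u_0(2)=g_{\rho_0}$. It remains to compare $u_n(m)$ with $u_n'(m)$.\vspace{.15cm}

Part (I): The function $u_0-q_{g_{\rho_0}}$ vanishes at $k=0,1,2$. For $k\le c\sqrt n$ with $c$ small, its third differences are $O(\beta_{n,r}^3)$. With Lemma~\ref{LemPert}(iii), this gives $|u_0(k)-u_0'(k)|\le Cn^{-3/2}\binom k3$. Decrease $c$ so that the right side is at most $\delta/2$.

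We have $g_{\rho_j}c\sqrt n\le\delta$ for $j\le n-C\sqrt n$. During these steps, Lemma~\ref{LemPert}(ii) and (iii) reduce the bound on the difference by a factor $\frac34$ per step. By~\eqref{Linear}, each of the remaining steps multiplies $\max_k|u_j(k)-u_j'(k)|/k$ by at most $b$. Hence, for large $n$,
\[
|u_n(m)-u'_n(m)|\le Cm\,(3/4)^{n-C\sqrt n}\,b^{C\sqrt n}\le(4/5)^n .
\]
Since $u_{\infty,r}(m)\ge g_r$, the statement about $\Pi_n$ follows.\vspace{.15cm}

Part (II): Now $u_j=u_{j,\rho_j}\le u_j'$. By (I) we may assume that $m\ge c\sqrt n$. Let $h=x_*/m$ and $J=\lfloor n-r_n-t_m-C_2\rfloor$. For large $n$ we have $\epsilon n/2\le J\le n$ and $bg_{\rho_0}\le(1-\epsilon/2)h$.

Fix $L>1$ and put $v_j:=u_j+L(u_j'-u_j)$. The convexity of $\T$ gives $v_{j+1}\le\T v_j$. We check the hypotheses of Lemma~\ref{LemCompare}(ii), starting from an index $j_0$ that depends only on $b$, $L$ and $\epsilon$.

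For $hk\le\delta$ and $j\le J$, Lemma~\ref{LemPert} gives $u_j'(k)-u_j(k)\le(3/4)^jKg_{\rho_0}^3\binom k3$. If $L(3/4)^{j_0}\le1$, then Lemma~\ref{LemPert}(iii) and Lemma~\ref{LemCompare}(i) give $v_j(k)\le\widehat V_h(k)$ for $j_0\le j\le J$.

For $\delta<hk\le x_*$, put $x=bg_{\rho_0}k$. Then $x\le(1-\epsilon/2)x_*$ and $hk-x\ge\epsilon\delta/2$. By Dini's theorem we can choose $j_0$ so large that $L(F-F_{j_0})\le\epsilon\delta/(8b)$ on $[0,(1-\epsilon/2)x_*]$. By~\eqref{MeanField} and the slope bound for $F_{j_0}$,
\[
\frac{v_{j_0}(k)}k\le F_{j_0}(x)+\frac{\epsilon\delta}{8b}+o(1),\qquad
\frac{\widehat V_h(k)}k\ge F_{j_0}(hk)-\frac{j_0+B}k\ge F_{j_0}(x)+\frac{\epsilon\delta}{4b}-o(1).
\]
So $v_{j_0}\le\widehat V_h$ for large $n$. Parts (ii) and (iii) of Lemma~\ref{LemCompare} now yield
\[
L\big(u_n'(m)-u_n(m)\big)\le v_n(m)\le V_h(m)+Bx_*b^{n-J}\le C\,u_{\infty,r}(m).
\]
The constant $C$ does not depend on $L$, and $L$ is arbitrary. This proves (II).\vspace{.15cm}

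Part (III): Write $m=m_n$ and $w=t_m-n$. Suppose that $w$ is bounded above along a subsequence. If $m$ is bounded, then (I) applies. Otherwise, lower $m$ by a constant and apply~\eqref{LowerN} and Theorem~\ref{ThmMain}. In both cases $\Pi_n(m)$ does not tend to zero.

Suppose instead that $w\to\infty$. Put $g=g_{\rho_0}$ and $h=x_*/m$. For $k\le m$ we have $q_g(k)\le V_h(k)+(g-h/b)^+mk$. By~\eqref{Linear} and Lemma~\ref{LemCompare}(iii),
\[
u_n(m)\le Cm+Cb^n\big(1+(g-h/b)^+m^2\big).
\]
Here $cn\le m\le C(n+w)$. By~\eqref{gAsym}, $gm\le Cw$ and $m-x_*/(bg)\le Cw$. Thus $u_n(m)\le Cb^nw^2$, whereas $u_{\infty,r}(m)\ge cb^{r+n+w}$.\qed

\section{The upper tail and the moment problem}\label{SecTail}

\begin{proof}[Proof of Theorem~\ref{ThmTail}]
Part (I): Let $y=\log z$ be large, and define the real number $m$ by $b^{r+t_m}=y$. Then
\[
m=\theta^{-1}\Big(\frac{\log y}{\log b}-\eta\log\log y\Big)+O(1),
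\]
so we must show that $\log\PP(\W_r>e^y)=-my+O(y)$. The upper bound follows from Markov's inequality and Theorem~\ref{ThmMain}.

For the lower bound we use Cram\'er's change of measure. Choose $d$ with $N:=b^d\asymp(\log y)^3$, and put $\bar y:=y/N$. Iterate~\eqref{RDE} $d$ times and keep a single path. This shows that $\log\W_r$ stochastically dominates $\sum_{i\le N}(Z_i-\lambda)$, where the $Z_i$ are independent copies of $\log\W_{r-d}$.

Let $\Lambda(p):=\log\E[\W_{r-d}^p]$. For bounded $|p-m|$ and large $y$, Theorem~\ref{ThmMain} gives $\Lambda(p)\asymp\bar y\,b^{\theta(p-m)}$, with constants depending only on $b$. By convexity, for a large constant $C_3$,
\[
\Lambda'(m-C_3)\le\Lambda(m-C_3+1)\le\frac{\bar y}2,\qquad\Lambda'(m+C_3)\ge\frac{\Lambda(m+C_3)-\Lambda(m)}{C_3}\ge3\bar y .
\]
So there is a $p=m+O(1)$ with $\Lambda'(p)=\lambda+\bar y(1+1/m)$.

Tilt each $Z_i$ by $e^{pZ_i-\Lambda(p)}$. Under the tilted law, $\widetilde\E[e^{|Z_i|}]\le1+e^{\Lambda(p+1)}$. The function $\log^2(ex)$ is concave on $[1,\infty)$, so $\widetilde\E[Z_i^2]\le C\bar y^2$. By Chebyshev's inequality, the event
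\[
y<\sum_{i\le N}(Z_i-\lambda)<y(1+2/m)
\]
has tilted probability at least $1-Cm^2/N\ge\frac12$. Undoing the tilt and using $\Lambda(p)\ge0$, we obtain
\[
\PP(\W_r>e^y)\ge\tfrac12\exp\big\{-p\big(y(1+2/m)+\lambda N\big)\big\}\ge e^{-my-Cy}.
\]

Part (II): We use the classical device of obtaining a signed measure with vanishing moments from the zeros of an entire function, and we randomize the zeros. Let $\nu$ be the law of $\W_r$. Choose $q>1$ with $2\log q=\frac12\theta\log b$. For $k\ge k_0$, with $k_0$ large, put $y_k=q^{2k}$ and $\mathcal I_k=(e^{y_k},e^{qy_k}]$. By (I),
\begin{equation}\label{Mass}
\nu(\mathcal I_k)=\exp\{-(\tfrac12+o(1))\,ky_k\}.
\end{equation}
Take arbitrary points $x_k\in\mathcal I_k$, and let $P_n(x)=\prod_{k_0\le k\le n}(1-x/x_k)$ for $n\le\infty$. We have $x_{k+1}/x_k\ge4$ and $\sum_{j<k}\log x_j\le Cy_k$. Hence, uniformly in $n\ge k$ and in the points,
\begin{equation}\label{Deriv}
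|P_n'(x_k)|=\frac1{x_k}\prod_{k_0\le j<k}\Big(\frac{x_k}{x_j}-1\Big)\prod_{k<j\le n}\Big(1-\frac{x_k}{x_j}\Big)\ge e^{(k-C)y_k}.
\end{equation}
For an integer $l\ge0$, partial fractions give $\sum_{k\le n}x_k^l/P_n'(x_k)=0$ once $P_n$ has degree at least $l+2$. By~\eqref{Deriv} and dominated convergence, $\sum_kx_k^l/P_\infty'(x_k)=0$.

Now choose the $x_k$ independently with laws $\nu(\,\cdot\,|\,\mathcal I_k)$. Define
\[
\phi(x):=\frac{\E[\,1/P_\infty'(x_k)\mid x_k=x\,]}{\nu(\mathcal I_k)}\quad\text{for }x\in\mathcal I_k,
\]
and $\phi:=0$ elsewhere. By~\eqref{Mass} and~\eqref{Deriv}, $\phi$ is bounded. It does not vanish on $\mathcal I_k$, because $P_\infty'(x_k)$ has the fixed sign $(-1)^{k-k_0+1}$. Taking expectations in the identity above gives $\int x^l\phi\,d\nu=0$ for every $l\ge0$. The measures $(1+\tau\phi)\nu$ with $|\tau|\le1/\|\phi\|_\infty$ are therefore distinct probability measures with the same moments.
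\end{proof}

\appendix
\section{Positivity of $\gamma$}\label{App}

Write $z=z_0$, so that $z<1<\sigma$ and $f(z)=f(\sigma)=a$. Either root $w$ of $f(w)=a$ satisfies $\dot w=-w/(1-w)$ and $\ddot w=w/(1-w)^3$. Since $X_1=\sigma+(b-1)z$,
\[
\gamma=\frac{\sigma^2(\sigma-2)}{(\sigma-1)^3}+(b-1)\frac{z^2(2-z)}{(1-z)^3}\,.
\]
This is positive for $\sigma\ge2$. For $1<\sigma<2$, put $S=1/(\sigma-1)>1$ and $T=1/(1-z)$. Then
\[
\gamma\ge(T-1)^2(T+1)-(S+1)^2(S-1).
\]
The right side is increasing in $T\ge1$ and equals $32/27$ at $T=S+\frac23$. So it suffices to prove that $T\ge S+\frac23$.

With $v=\sigma-1\in(0,1)$, this inequality reads $z\ge\frac{3-v}{3+2v}$, or equivalently $f(1+v)\le f\big(\frac{3-v}{3+2v}\big)$. The two sides agree at $v=0$, and their derivatives satisfy
\[
\frac v{1+v}\le\frac{27v}{27+27v-4v^3}\,.
\]
This proves the claim.

\begin{thebibliography}{99}

\bibitem{CSZ1} F.\ Caravenna, R.\ Sun, N.\ Zygouras: \emph{The critical 2d stochastic heat flow}, Invent.\ Math.\ \textbf{233}, 325--460 (2023).

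\bibitem{CSZ2} F.\ Caravenna, R.\ Sun, N.\ Zygouras: \emph{The critical 2d stochastic heat flow is not a Gaussian multiplicative chaos}, Ann.\ Probab.\ \textbf{51}, 2265--2300 (2023).

\bibitem{C1} J.T.\ Clark: \emph{High-temperature scaling limit for directed polymers on a hierarchical lattice with bond disorder}, J.\ Stat.\ Phys.\ \textbf{174}, 1372--1403 (2019); arXiv:1709.01181.

\bibitem{C2} J.T.\ Clark: \emph{Weak-disorder limit at criticality for directed polymers on hierarchical graphs}, Commun.\ Math.\ Phys.\ \textbf{386} (2021); arXiv:1908.06555.

\bibitem{CL} J.T.\ Clark, C.\ Lochridge: \emph{Weak-disorder limit for directed polymers on critical hierarchical graphs with vertex disorder}, arXiv:2212.14484.

\bibitem{EW} R.S.\ Ellis, K.\ Wang: \emph{Limit theorems for the empirical vector of the Curie--Weiss--Potts model}, Stoch.\ Proc.\ Appl.\ \textbf{35}, 59--79 (1990).

\bibitem{FS} R.L.\ Frank, R.\ Seiringer: \emph{Large particle number asymptotics for point-interacting bosons in the plane}, arXiv:2611.06669 (2026).

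\bibitem{GN} S.\ Ganguly, K.\ Nam: \emph{Sharp moment and upper tail asymptotics for the critical 2d stochastic heat flow}, arXiv:2507.22029 (2025).

\bibitem{GHS} R.B.\ Griffiths, C.A.\ Hurst, S.\ Sherman: \emph{Concavity of magnetization of an Ising ferromagnet in a positive external field}, J.\ Math.\ Phys.\ \textbf{11}, 790--795 (1970).

\bibitem{HS} H.-W.\ Hammer, D.T.\ Son: \emph{Universal properties of two-dimensional boson droplets}, Phys.\ Rev.\ Lett.\ \textbf{93}, 250408 (2004).

\bibitem{LW} X.-M.\ Li, T.-C.\ Wang: \emph{Near-optimal bounds for the critical 2d SHF and the delta-Bose gas}, arXiv:2611.03191 (2026).

\bibitem{Pet} D.S.\ Petrov: \emph{Beyond-mean-field analysis of the Townes soliton and its breathing mode}, SciPost Phys.\ \textbf{19}, 037 (2025).

\bibitem{Raj} S.G.\ Rajeev: \emph{A condensation of interacting bosons in two dimensional space}, arXiv:hep-th/9905120 (1999).

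\end{thebibliography}
\end{document}
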